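\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Act}{\mathbb{S}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\UU}{\mathscr{U}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{\bf Smooth Pseudo-Gradients for the Lagrangian Action:\\ a Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbondandolo and Schwarz proved that the action of a fiberwise convex Lagrangian with quadratic growth and non-degenerate critical points decreases along a smooth Morse--Smale flow on the manifold of $H^1$ paths, even though it need not be twice differentiable there. We give a simpler proof, under the same hypotheses. The estimate near a critical point, which is the heart of the matter, is obtained by integrating one pointwise convexity inequality and applying Taylor's formula in finite dimensions. The Hessian is used only at the critical point itself.
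\end{abstract}

\section{Introduction}

Let $L$ be a smooth function on $[0,1]\times TM$ which is uniformly convex and grows quadratically on the fibers, and consider its action
\[
\Act(\gamma)=\int_0^1 L(t,\gamma(t),\gamma'(t))\,dt
\]
on the $H^1$ paths in $M$ whose pair of end points lies in a submanifold $Q$ of $M\times M$. Since the work of Benci \cite{ben}, this functional is known to be $C^1$ and, under natural compactness assumptions, to satisfy the Palais--Smale condition. Abbondandolo and Schwarz \cite{as} showed that in general it has no second Fr\'echet differential. They also showed that a Morse complex exists nonetheless: if the critical points are non-degenerate, then $\Act$ is a Lyapunov function for a smooth Morse--Smale vector field. Our purpose is to give a simpler proof of this result, which is Theorem 4.1 both in \cite{as} and below.

The difficulty is local. In a chart centered at a critical point, one needs a hyperbolic linear vector field along which $\Act$ decreases. The arguments known to us write $D\Act(\xi)=\int_0^1D^2\Act(s\xi)\xi\,ds$, and must then control the Gateaux Hessians at nearby points, which do not vary continuously in norm. In \cite[Lemma 4.1]{as} these operators are split into a strongly continuous positive part and a norm continuous compact part. One takes square roots of the former, uses the strong continuity of the functional calculus, and proves a uniform spectral gap. A second method is to show that the nearby Hessians stay uniformly definite on the positive and on the negative space of the Hessian at the critical point. Estimates of this type underlie the splitting lemma of Lu \cite[Remark 2.3]{lu}. For quasilinear elliptic functionals, Asselle and Starostka \cite{ast}, following Cingolani and Vannella \cite{cv}, obtain them by contradiction, from weak compactness and a lower semicontinuity theorem, and deduce the analogue of the theorem of \cite{as}; see also \cite{acs}.

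We keep the vector field of \cite{as}, namely $-H\xi$, where $H$ is the Hessian at the critical point with respect to a suitable Hilbert product, but we do not look at nearby Hessians at all. Put $\eta=H\xi$. The velocities $\xi'$ and $\eta'$ may be unbounded, but their difference $w$ is \emph{uniformly} small when $\xi$ is small in $H^1$. Convexity gives
\[
L_v(t,\xi,\xi')\cdot\eta'\ \ge\ L_v(t,\xi,w)\cdot\eta'+\ell\,|\eta'|^2 ,\qquad \ell>0,
\]
and at the small velocity $w$ Taylor's formula is accurate. Integration over $[0,1]$ yields
\[
D\Act(\xi)[H\xi]\ \ge\ \kappa\|H\xi\|^2-C\|\xi\|^3,\qquad \kappa>0,
\]
and this is the whole local argument. Its ingredients are classical. The same convexity inequality is used to prove the Palais--Smale condition in \cite{af,as}, and the good behavior of $\Act$ under uniformly small changes of the velocity is exploited in \cite{cjm,lu}. Our contribution is to combine them by comparing $\xi'$ with $\xi'-(H\xi)'$.

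The rest of the proof follows standard lines, and we include it so that no result of \cite{as} is assumed. This includes the Morse--Smale property, for which \cite{as} refers to the genericity theory of \cite{am}. Here it is obtained from an explicit perturbation, one critical level at a time, in the manner of Smale \cite{sm61}.

Section \ref{dyn} fixes the dynamical terminology. Section \ref{action} contains the charts and the well-known properties of $\Act$ that we need. In Section \ref{main} we state the theorem, prove the above estimate (Lemma \ref{key}), and construct the vector field.

\section{Morse--Smale vector fields}\label{dyn}

Let $X$ be a smooth vector field on a separable Hilbert manifold $\MM$, and assume that it is \emph{complete}, that is, its flow $\phi_t$ exists for all $t\in\R$. A $C^1$ function $f$ is a \emph{Lyapunov function} for $X$ if $Df[X]<0$ wherever $X\ne0$. The pair $(X,f)$ satisfies the \emph{Palais--Smale condition} if any sequence along which $f$ is bounded and $Df[X]\to0$ has a convergent subsequence. We call $X$ \emph{Morse} if, at each zero $x$, the spectrum of its linearization $\nabla X(x)$ avoids $i\R$. The stable and unstable manifolds $W^s(x)$ and $W^u(x)$ consist of the points whose orbit tends to $x$ as $t\to+\infty$ and as $t\to-\infty$, respectively. When the unstable manifolds are finite dimensional, the \emph{Morse--Smale condition up to every order} means that $W^u(x)$ is transverse to $W^s(y)$ for all zeros $x,y$.

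Near each zero $x$, our vector fields will have the form $X(\xi)=-H\xi$ in a chart centered at $x$, with $H$ self-adjoint and invertible. Let $E^u$ and $E^s$ be the negative and the positive spectral subspace of $H$. An orbit belongs to $W^s(x)$ exactly when it enters a fixed small open ball of $E^s$ about $0$. So $W^s(x)$ is the increasing union of the images of this ball under $\phi_{-k}$, $k\in\mathbb N$, which are submanifolds of codimension $\dim E^u$. The description of $W^u(x)$ is symmetric.

We use two general facts about separable Hilbert manifolds. They admit smooth partitions of unity \cite{lang}, and the regular values of a smooth Fredholm map between two of them form a residual set (the Sard--Smale theorem \cite{sm65}). The latter enters through the following familiar consequence.

\begin{lemma}\label{sard}
Let $\Omega$ be open in a finite dimensional space, let $\mathscr A$ be an open ball in a separable Hilbert space, and let $\Phi:\Omega\times\mathscr A\to\MM$ be a smooth local diffeomorphism. Given countably many submanifolds $Z_k\subset\MM$ of finite codimension, there is $a\in\mathscr A$ such that $\Phi(\cdot,a)$ is transverse to all of them.
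\end{lemma}

\begin{proof}
The submanifold $\Phi^{-1}(Z_k)$ has finite codimension and $\Omega$ has finite dimension, so the projection $\Phi^{-1}(Z_k)\to\mathscr A$ is Fredholm. Its regular values are the $a$ for which $\Phi(\cdot,a)$ is transverse to $Z_k$. Countably many residual subsets of $\mathscr A$ have a common point.
\end{proof}

\section{The action functional}\label{action}

\paragraph{Assumptions.}
Let $(M,g)$ be a complete $n$-dimensional Riemannian manifold. Let $Q$ be a submanifold of $M\times M$ which is a closed subset, and at least one of whose two projections to $M$ is bounded. Let $L:[0,1]\times TM\to\R$ be smooth and such that
\begin{equation}\label{below}
L(t,q,v)\ge \ell_0\,g(v,v)-c_0
\end{equation}
for some $\ell_0>0$ and $c_0\in\R$. We state the conditions (L1) and (L2) of \cite{as} in their coordinate form, with subscripts denoting partial derivatives. For every compact subset of a coordinate domain there are $C,\ell>0$ such that, for $q$ in this subset and for all $t$ and $v$,
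\begin{enumerate}
\item[(L1)] $|L_{vv}|\le C$, \quad $|L_{vq}|\le C(1+|v|)$, \quad $|L_{qq}|\le C(1+|v|^2)$;
\item[(L2)] $L_{vv}\ge\ell I$.
\end{enumerate}
These assumptions hold throughout, and $C$ denotes a constant which may change from line to line. Integration along segments in the fibers gives
\begin{gather}
|L_v|\le C(1+|v|),\qquad |L|+|L_q|\le C(1+|v|^2),\label{growth}\\
\bigl(L_v(t,q,v)-L_v(t,q,w)\bigr)\cdot(v-w)\ge\ell\,|v-w|^2.\label{mono}
\end{gather}

\paragraph{The manifold of paths.}
Embed $M$ as a closed submanifold of some $\R^d$. Then
\[
\MM=H^1_Q([0,1],M)=\{\gamma\in H^1([0,1],M)\mid(\gamma(0),\gamma(1))\in Q\}
\]
is a closed smooth submanifold of the Hilbert space $H^1([0,1],\R^d)$. Indeed, so is $H^1([0,1],M)$ (see \cite{pal63}), and the end point map is a submersion. We measure tangent and cotangent vectors of $\MM$ with the ambient norm $\|\cdot\|$. A bounded smooth vector field on $\MM$ is complete, since its orbits are Lipschitz curves in a closed subset of a Hilbert space. From now on, $\Act$ denotes the action functional on $\MM$.

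To obtain charts, we separate the boundary conditions by the standard device of folding. The formula $\hat\gamma(t)=(\gamma(t/2),\gamma(1-t/2))$ identifies $\MM$ with the manifold of $H^1$ paths in $M\times M$ from $Q_0=Q$ to the diagonal $Q_1$. It turns $\Act$ into the action of
\[
\hat L(t,q_1,q_2,v_1,v_2)=\tfrac12L(t/2,q_1,2v_1)+\tfrac12L(1-t/2,q_2,-2v_2).
\]
Fix $\gamma\in\MM$. For $i=0,1$, take a metric $g_i$ on $M\times M$ which near $\hat\gamma(i)$ is Euclidean in a submanifold chart for $Q_i$, and put $g_t=(1-t)g_0+tg_1$. Take a smooth path $\sigma$ which has the same ends as $\hat\gamma$ and is uniformly close to it, and a smooth $g_t$-orthonormal frame $\Theta_t$ along $\sigma$. Define
\[
\varphi(t,q)=\exp^{g_t}_{\sigma(t)}(\Theta_tq),\qquad q\in\overline U,
\]
where $U$ is a small open ball about $0$ in $\R^{2n}$. Each $\varphi(t,\cdot)$ is an embedding, and $\varphi(i,q)\in Q_i$ if and only if $q$ lies in a certain linear subspace $W_i$. The radius of $U$ can be kept fixed as $\sigma$ approaches $\hat\gamma$, so we may assume that $\hat\gamma(t)\in\varphi(t,U)$ for all $t$. Set
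\[
\HH=\{\xi\in H^1([0,1],\R^{2n})\mid\xi(0)\in W_0,\ \xi(1)\in W_1\},\qquad
\OO=\{\xi\in\HH\mid\xi([0,1])\subset U\}.
\]
Then $\xi\mapsto\varphi(\cdot,\xi(\cdot))$ identifies $\OO$ with a neighborhood of $\gamma$ in $\MM$ which is open in the uniform topology. By the chain rule, subsets of $\OO$ with bounded image in $H^1([0,1],\R^d)$ are bounded in $\HH$, and the differential of this parametrization is bounded on bounded sets. In this chart, $\Act$ is the action of the Lagrangian
\[
(t,q,v)\mapsto\hat L\bigl(t,\varphi(t,q),\partial_t\varphi(t,q)+D_q\varphi(t,q)v\bigr),
\]
which we call $L$ again. By the chain rule it satisfies (L1) and (L2), hence \eqref{growth} and \eqref{mono}, on $[0,1]\times\overline U\times\R^{2n}$.

\begin{remark}
The charts of \cite{as} straighten $Q$ by a product of two coordinate systems of $M$. This requires the projections $Q\to M$ to have locally constant rank, which fails for a circle in $\R\times\R$. Folding serves only to cover such cases as well.
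\end{remark}

\paragraph{The first variation.}
The boundary value problem associated with $L$ and $Q$ consists of the Euler--Lagrange equation, the condition $(\gamma(0),\gamma(1))\in Q$, and the requirement that $(L_v|_{t=0},-L_v|_{t=1})$ annihilate the tangent space of $Q$. In a chart it reads
\begin{equation}\label{bvp}
\tfrac{d}{dt}L_v(t,\xi,\xi')=L_q(t,\xi,\xi'),\qquad \xi(i)\in W_i,\quad L_v|_{t=i}\perp W_i\quad(i=0,1),
\end{equation}
where the conditions for $i=1$ say that the two halves of $\gamma$ meet with equal momenta.

\begin{proposition}\label{first}
The functional $\Act$ is $C^1$, and $D\Act$ is locally Lipschitz. In a chart, its critical points are smooth curves, and they are the solutions of \eqref{bvp}.
\end{proposition}

\begin{proof}
By \eqref{growth} we can differentiate under the integral sign, and we find the Gateaux differential
\[
D\Act(\xi)[\eta]=\int_0^1\bigl(L_q(t,\xi,\xi')\cdot\eta+L_v(t,\xi,\xi')\cdot\eta'\bigr)\,dt .
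\]
For $\xi,\zeta\in\OO$ put $\mu=1+|\xi'|+|\zeta'|$ and $\rho=\mu|\xi-\zeta|+|\xi'-\zeta'|$. By (L1), the values of $L_v$ along $\xi$ and $\zeta$ differ by at most $C\rho$, and those of $L_q$ by at most $C\mu\rho$. On bounded sets, $\|\rho\|_{L^2}+\|\mu\rho\|_{L^1}\le C\|\xi-\zeta\|_{H^1}$. This proves the first assertion.

If $\xi$ is critical, then $p=L_v(t,\xi,\xi')$ has the weak derivative $L_q(t,\xi,\xi')\in L^1$, so $p$ is absolutely continuous. By (L2), $v\mapsto L_v(t,q,v)$ is a diffeomorphism of $\R^{2n}$, so $\xi'$ is a smooth function of $(t,\xi,p)$. Thus $(\xi,p)$ solves a smooth first order system, and is smooth. For smooth $\xi$, integration by parts shows that $D\Act(\xi)=0$ is equivalent to \eqref{bvp}.
\end{proof}

\paragraph{The second variation at a critical point.}
Since a critical point $\xi_0$ is smooth, we can center the chart at it, replacing $\varphi(t,q)$ by $\varphi(t,\xi_0(t)+q)$ and shrinking $U$. Let $A(t)$, $P(t)$, $G(t)$ be the matrices $L_{vv}$, $\partial_qL_v$, $L_{qq}$ at $(t,0,0)$, and define the symmetric form
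\[
B(\xi,\eta)=\int_0^1\bigl((A\xi'+P\xi)\cdot\eta'+(P^T\xi'+G\xi)\cdot\eta\bigr)\,dt
\]
on $\HH$. Let $R(t,q,v)$ be $L$ minus its second order Taylor polynomial in $(q,v)$ at $(0,0)$. The linear terms of this polynomial contribute $D\Act(0)[\eta]=0$ to the first variation, so
\begin{equation}\label{expand}
D\Act(\xi)[\eta]=B(\xi,\eta)+\int_0^1\bigl(R_q(t,\xi,\xi')\cdot\eta+R_v(t,\xi,\xi')\cdot\eta'\bigr)\,dt .
\end{equation}
Taylor's formula for $|v|\le1$, and \eqref{growth} for $|v|\ge1$, give
\begin{equation}\label{taylor}
|R_q|+|R_v|\le C(|q|^2+|v|^2)\qquad\text{on }[0,1]\times U\times\R^{2n},
\end{equation}
and likewise $|R_v|\le C(|q|+|v|)$. By dominated convergence, $\tau^{-1}D\Act(\tau\xi)\to B(\xi,\cdot)$ in $\HH^*$ as $\tau\to0$. Hence $B$ is the second Gateaux differential of $\Act$ at the critical point. As in the proof of Proposition \ref{first}, the kernel of $B$ consists of the smooth solutions of
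\[
(A\xi'+P\xi)'=P^T\xi'+G\xi,\qquad \xi(i)\in W_i,\quad(A\xi'+P\xi)(i)\perp W_i\quad(i=0,1),
\]
which is the linearization of \eqref{bvp}.

\paragraph{Compactness.}
The next result goes back to \cite{ben}, and the argument is that of \cite{af,as}.

\begin{proposition}\label{ps}
Any sequence $(\gamma_h)$ in $\MM$ with $\Act(\gamma_h)$ bounded above and $\|D\Act(\gamma_h)\|\to0$ has a convergent subsequence.
\end{proposition}

\begin{proof}
By \eqref{below}, the paths $\gamma_h$ have bounded energy, hence bounded length. One of their ends stays in a bounded set and $M$ is complete, so they lie in a compact subset of $M$, and are bounded in $H^1([0,1],\R^d)$. A subsequence converges weakly and uniformly to some $\gamma\in\MM$. In a chart around $\gamma$ we get a bounded sequence $\xi_h$ which converges weakly and uniformly to some $\xi\in\OO$, with $D\Act(\xi_h)\to0$ in $\HH^*$. By \eqref{mono}, $\eta_h=\xi_h-\xi$ satisfies
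\[
\ell\|\eta_h'\|_{L^2}^2\le D\Act(\xi_h)[\eta_h]-\int_0^1L_q(t,\xi_h,\xi_h')\cdot\eta_h\,dt-\int_0^1L_v(t,\xi_h,\xi')\cdot\eta_h'\,dt .
\]
The first term on the right tends to zero. So does the second, because $L_q(t,\xi_h,\xi_h')$ is bounded in $L^1$ and $\eta_h\to0$ uniformly. So does the third, because $L_v(t,\xi_h,\xi')$ converges in $L^2$ by (L1), while $\eta_h'\to0$ weakly in $L^2$. Thus $\xi_h\to\xi$ in $\HH$.
\end{proof}

\section{Construction of the pseudo-gradient}\label{main}

The last hypothesis is non-degeneracy:
\begin{enumerate}
\item[(L0)] Along each solution of the boundary value problem associated with $L$ and $Q$, the linearized problem has no non-zero solution.
\end{enumerate}
As we have seen, this says that $B$ has trivial kernel at every critical point.

\begin{theorem}[Abbondandolo--Schwarz]\label{thm}
Let $(M,g)$ be complete, let the submanifold $Q$ be closed in $M\times M$ and have at least one bounded projection to $M$, and let $L$ satisfy \eqref{below}, {\rm(L0)}, {\rm(L1)} and {\rm(L2)}. Then $H^1_Q([0,1],M)$ carries a smooth vector field $X$ with the following properties.
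\begin{enumerate}
\item Its flow is defined for all times.
\item It has $\Act$ as a Lyapunov function.
\item It is Morse, and its zeros are the critical points of $\Act$. At each of them, $-\nabla X$ is the invertible self-adjoint operator which represents the second Gateaux differential of $\Act$ in some equivalent Hilbert product.
\item The Palais--Smale condition holds for $(X,\Act)$.
\item The Morse--Smale condition holds up to every order.
\end{enumerate}
\end{theorem}

The theorem rests on the following estimate, which holds in a chart centered at any critical point, degenerate or not. As in \cite{as}, we give $\HH$ the equivalent Hilbert product
\[
\langle\xi,\eta\rangle_0=\int_0^1(A\xi'\cdot\eta'+\xi\cdot\eta)\,dt,
\]
with norm $\|\cdot\|_0$, and we define the bounded self-adjoint operator $H$ by $\langle H\xi,\eta\rangle_0=B(\xi,\eta)$.

\begin{lemma}\label{key}
The operator $I-H$ is compact, and there are $\kappa,C>0$ such that
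\[
D\Act(\xi)[H\xi]\ge\kappa\|H\xi\|_0^2-C\|\xi\|_0^3\qquad\text{for all }\xi\in\OO .
\]
\end{lemma}

\begin{proof}
Put $\eta=H\xi$ and $w=\xi'-\eta'$. The identity $\langle\eta,\zeta\rangle_0=B(\xi,\zeta)$, for $\zeta$ compactly supported in $]0,1[$, says that
\[
(Aw+P\xi)'=P^T\xi'+G\xi-\eta
\]
in the weak sense. Both $Aw+P\xi$ and the right-hand side have $L^2$ norm at most $C\|\xi\|_0$. Since $A^{-1}$ and $P$ are smooth, it follows that $\|w\|_{H^1}\le C\|\xi\|_0$. So $I-H$ is bounded from $\HH$ to $H^2([0,1],\R^{2n})$, hence compact on $\HH$, and
\begin{equation}\label{sup}
\|\xi\|_{L^\infty}+\|\eta\|_{L^\infty}+\|w\|_{L^\infty}\le C\|\xi\|_0 .
\end{equation}
Now apply the convexity inequality \eqref{mono} to the velocities $\xi'$ and $w$, whose difference is $\eta'$. In terms of $R$, it reads
\[
A\eta'\cdot\eta'+R_v(t,\xi,\xi')\cdot\eta'\ \ge\ \ell|\eta'|^2+R_v(t,\xi,w)\cdot\eta' .
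\]
We insert this in \eqref{expand}, where $B(\xi,\eta)=\langle\eta,\eta\rangle_0=\int_0^1(A\eta'\cdot\eta'+|\eta|^2)\,dt$, and obtain
\[
D\Act(\xi)[\eta]\ge\int_0^1\bigl(\ell|\eta'|^2+|\eta|^2\bigr)\,dt
+\int_0^1\bigl(R_q(t,\xi,\xi')\cdot\eta+R_v(t,\xi,w)\cdot\eta'\bigr)\,dt .
\]
The first integral is at least $\kappa\|\eta\|_0^2$. By \eqref{taylor} and \eqref{sup}, the absolute value of the second is at most
\[
C\|\xi\|_{H^1}^2\|\eta\|_{L^\infty}+C\bigl(\|\xi\|_{L^\infty}^2+\|w\|_{L^\infty}^2\bigr)\|\eta'\|_{L^1}\le C\|\xi\|_0^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Near each critical point $x$ we use a chart centered at $x$, and we omit the dependence of $\xi$, $H$ and $\|\cdot\|_0$ on $x$ from the notation. The operator $H$ is injective by (L0), and is a compact perturbation of the identity. So it is invertible, and its negative space $E^u$ is finite dimensional. By Lemma \ref{key}, there is $\lambda_x>0$ such that
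\begin{equation}\label{local}
D\Act(\xi)[-H\xi]\le-2\lambda_x\|\xi\|_0^2
\end{equation}
on a bounded open neighborhood $\UU_x$ of $x$. In particular the critical points are isolated, and by Proposition \ref{ps} each sublevel of $\Act$ contains finitely many of them. We shrink the sets $\UU_x$ until they are pairwise disjoint and, on $\UU_x$, we have $|\Act-\Act(x)|<1$, $\|D\Act\|\le1$, and the vector field $-H\xi$ has ambient norm at most $1$. The family $\{\UU_x\}$ is then locally finite.

\medskip
\noindent\emph{Step 1: properties {\rm(i)--(iv)}.}
Let $Y_x$ be any smooth vector field on $\UU_x$ such that
\begin{equation}\label{adm}
Y_x(\xi)=-H\xi\ \text{ near }x,\qquad\|Y_x\|\le2,\qquad D\Act(\xi)[Y_x(\xi)]\le-\lambda_x\|\xi\|_0^2 .
\end{equation}
For example, $-H\xi$ itself will do. Outside the critical set, take a smooth vector field $V$ with $\|V\|<1$ and $D\Act[V]<-\frac12\|D\Act\|$. It exists by the argument of Palais \cite{pal66}: these conditions can be met locally, since $D\Act$ is continuous, and they are convex, so a partition of unity preserves them. Choose smooth functions $\chi_x:\MM\to[0,1]$, supported in $\UU_x$ and equal to $1$ near $x$, and put
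\[
\chi=\sum_x\chi_x,\qquad X=(1-\chi)V+\sum_x\chi_xY_x .
\]
This vector field is smooth and bounded, which gives (i). It equals $-H\xi$ near each critical point, and
\[
-D\Act[X]\ge\tfrac12(1-\chi)\|D\Act\|+\sum_x\chi_x\lambda_x\|\xi\|_0^2 .
\]
The right-hand side is positive outside the critical set, so (ii) and (iii) hold. Consider a sequence along which $\Act$ is bounded and $D\Act[X]\to0$. It meets only finitely many $\UU_x$. So along a subsequence either $\chi\le1/2$, or $\chi_x\ge1/2$ for one fixed $x$. In the first case $\|D\Act\|\to0$ and Proposition \ref{ps} applies. In the second case the subsequence converges to $x$. This proves (iv).

\medskip
\noindent\emph{Step 2: a choice of the $Y_x$ which gives {\rm(v)}.}
In the chart at $x$, write $\xi=u+s$ with $u\in E^u$ and $s\in E^s$. Fix $r=r_x>0$ such that $\chi_x=1$ for $\|u\|_0,\|s\|_0\le r$, and let
\[
\Omega_x=\{u\in E^u\mid r/2<\|u\|_0<r\}.
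\]
By \eqref{local}, $\Act<\Act(x)$ on the compact set $\overline\Omega_x$. For each critical value $c$ we can therefore fix $b_c<c$ which exceeds all lower critical values, and such that $\Act<b_c$ on $\overline\Omega_x$ for every critical point $x$ of level $c$. For such an $x$, take $0<\delta<r/4$ so small that $\Act>b_c$ for $\|u\|_0,\|s\|_0\le2\delta$. Take smooth functions $\theta,\psi:[0,\infty[\,\to[0,1]$ which vanish on $[2\delta,\infty[$, with $\theta=0$ near $0$, $\theta(\delta)=1$, and $\psi=1$ on $[0,\delta]$. We set
\[
Y_x(\xi)=-H\xi+\theta(\|u\|_0)\,\psi(\|s\|_0)\,a_x,
\]
with $a_x$ in a small open ball $\mathscr A_x$ about $0$ in $E^s$. The added term vanishes near $x$, so \eqref{local} implies \eqref{adm} if $\mathscr A_x$ is small enough. Thus (i)--(iv) hold for every choice of the vectors $a_x\in\mathscr A_x$.

A non-constant orbit in $W^u(x)$ starts out in $E^u$. As long as $\|u\|_0<r$ and $\|s\|_0<\delta$, it solves $\dot u=-Hu$, $\dot s=-Hs+\theta(\|u\|_0)a_x$. By variation of constants,
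\begin{equation}\label{graph}
s=T(u)a_x,\qquad\text{where}\quad T(u)=\int_0^\infty\theta\bigl(\|e^{\tau H}u\|_0\bigr)\,e^{-\tau H}|_{E^s}\,d\tau .
\end{equation}
The integrand vanishes for large $\tau$, locally uniformly in $u$, so $T$ is smooth. The norm of $T(u)$ is at most that of $H^{-1}$. So, after shrinking $\mathscr A_x$, the bound $\|s\|_0<\delta$ and formula \eqref{graph} persist until $\|u\|_0=r$, and the map
\[
\Phi_x:\Omega_x\times\mathscr A_x\to\MM,\qquad\Phi_x(u,a)=u+T(u)a,
\]
takes values in $\{\Act<b_c\}$. Hence $\Phi_x(\cdot,a_x)$ parametrizes an open piece of $W^u(x)$ which meets all the non-constant orbits in $W^u(x)$. For $u\in\Omega_x$, the function $\tau\mapsto\|e^{\tau H}u\|_0$ passes through $\delta$, so $T(u)$ is positive definite and invertible. Therefore $\Phi_x$ is a local diffeomorphism.

We choose the $a_x$ by induction on the critical values. Suppose that they have been chosen at all levels below $c$. The perturbations still to be chosen vanish on the open, forward invariant set $\{\Act<b_c\}$. So the parts of the stable manifolds which lie in this set are already determined. As noted in Section \ref{dyn}, they are made up of countably many submanifolds of finite codimension. For each critical point $x$ of level $c$, Lemma \ref{sard} provides $a_x\in\mathscr A_x$ such that $\Phi_x(\cdot,a_x)$ is transverse to all of them. (If $E^u=0$, then $\Omega_x$ is empty and any $a_x$ will do.)

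The flow of the resulting vector field preserves the stable and unstable manifolds, so $W^u(x)\setminus\{x\}$ is transverse to every $W^s(y)$. The point $x$ lies on no stable manifold other than $W^s(x)$, and there the two tangent spaces $E^u$ and $E^s$ are complementary. This proves (v).
\end{proof}

\begin{remark}
The Morse indices are finite, and $\Act$ is bounded below by \eqref{below}. So $X$ has all the properties from which the Morse complex of $\Act$ is built in \cite[Section 2]{as}, following \cite{am}. The homological consequences drawn in \cite[Corollary 4.1]{as} follow as they do there.
\end{remark}

\end{document}
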